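\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Bound states for long-range scalar field equations]{Bound states for scalar field equations\\ with anisotropic long-range coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the subcritical equation $-\Delta u+V(x)u=|u|^{q-2}u$ in $\R^N$, $N\ge2$, has infinitely many finite energy solutions if the bounded potential $V\ge0$ has a positive limit and satisfies $\nabla V\neq0$ and $|x||\nabla^2V|\le C|\nabla V|$ near infinity. The limit may be approached arbitrarily slowly and from either side, and neither symmetry nor smallness is assumed. The same holds for anisotropic tails of any power order, and there is an analogue for the nonlocal equation with variable exponent. The solutions change sign and concentrate along large rigid networks designed to be in equilibrium in the tail of the coefficients.
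\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns \emph{bound states}, that is, nontrivial finite energy solutions, of the scalar field equation
\begin{equation}\label{loc}
-\Delta u+V(x)u=|u|^{q-2}u,\qquad u\in H^1(\R^N),
\end{equation}
and of the nonlocal eigenvalue problem introduced by Iannizzotto, Perera and Squassina \cite{IPS},
\begin{equation}\label{nonloc}
-\Delta u+V(x)u=\lambda\,\frac{|u|^{p(x)-2}u}{\int_{\R^N}|u|^{p(x)}dx},\qquad
u\in\M:=\Big\{u\in H^1(\R^N):\int_{\R^N}|u|^{p(x)}\frac{dx}{p(x)}=1\Big\}.
\end{equation}
Throughout, $N\ge2$ and $2<q<2^*$, where $2^*=2N/(N-2)$ for $N\geq 3$ and $2^*=\infty$ for $N=2$. The potential $V\in L^\infty(\R^N)$ and the exponent $p\in C(\R^N)$ satisfy
\begin{gather}
\lim_{|x|\to\infty}V(x)=V^\infty>0,\qquad 0\text{ is not an eigenvalue of }-\Delta+V,\label{hV}\\
2<\inf p\le\sup p<2^*,\qquad \lim_{|x|\to\infty}p(x)=q.\label{hp}
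\end{gather}
The spectral condition is automatic if $V\ge0$. When $p\equiv q$, the two equations differ by a scaling of $u$.

Ground states exist when a strict energy inequality holds: see Lions \cite{L} for \eqref{loc} and \cite{IPS} for \eqref{nonloc}. They do not exist in general, and the basic question is whether there are bound states nevertheless, and how many. Bahri and Li \cite{BLi} and Bahri and Lions \cite{BL} found a positive solution under a one-sided exponential bound on the convergence of the coefficients. For slower convergence, the known results depend on the side from which the limit is approached.

For potentials below $V^\infty$, Clapp and Weth \cite{CW} and Perera \cite{P} obtained a finite number of solutions, depending on $N$. Cerami, Devillanova and Solimini \cite{CDS} obtained infinitely many when, near infinity, the radial derivative of $V$ is positive, decays slowly and dominates the tangential derivatives.

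For potentials above $V^\infty$, infinitely many positive solutions were found by Wei and Yan \cite{WY} in the radial case, and by Cerami, Passaseo and Solimini \cite{CPS} and Ao and Wei \cite{AW} when $V-V^\infty$ is small. Potentials which are radial to leading order at infinity are treated in \cite{dPWY,HLWW}. Molle and Passaseo announced in \cite{MP1} a result without smallness or symmetry; their paper \cite{MP2} assumes that the oscillation of $V$ on large spheres is exponentially small.

We impose no rate of convergence, sign, symmetry or smallness. What we require instead is a scale invariant regularity of the tail. Let $a$ be of class $C^2$ outside a ball, with a finite limit $a^\infty$ at infinity. We say that $a$ has a \emph{regular tail} if one of the following conditions holds for all large $|x|$ and $r$:
\begin{itemize}
\item[(R1)] $\nabla a(x)\ne0$ and $|x|\,|\nabla^2a(x)|\le C|\nabla a(x)|$;
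\item[(R2)] for some $m,c>0$, $\ |\nabla^i(a-a^\infty)(x)|\le C|x|^{-m-i}$ for $i=0,1,2$, and $\max_{|x|=r}|a-a^\infty|\ge cr^{-m}$.
\end{itemize}

\begin{theorem}\label{main}
Let $V$ satisfy \eqref{hV} and have a regular tail. Then \eqref{loc} has a sequence of sign-changing solutions whose energies tend to $+\infty$.
\end{theorem}

Condition (R1) holds if $V=V^\infty\pm\phi(\varrho(x))$ near infinity, where $\varrho$ is any smooth positive function homogeneous of degree one, $\phi\to0$, $\phi'<0$ and $|r\phi''|\le C|\phi'|$. One may take $\phi(r)=1/\log\log r$, or $\phi(r)=\sum_i2^{-i}(1+r/r_i)^{-1}$, which decays as slowly as one wishes if $r_i\to\infty$ fast enough. With the plus sign there is in general no ground state, and we know of no earlier proof that such equations have even one bound state. Condition (R2) holds if $V=V^\infty+A(x/|x|)|x|^{-m}$ near infinity, for every $m>0$ and every $C^2$ function $A\not\equiv0$, which may change sign. In both cases $V$ is arbitrary on a ball of any size, subject only to \eqref{hV}.

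For the nonlocal problem we set $\omega_a(r):=r\max_{|x|=r}|\nabla a(x)|$. Either coefficient can produce the solutions.

\begin{theorem}\label{var}
Let $V$ and $p$ satisfy \eqref{hV} and \eqref{hp} and be of class $C^1$ outside a ball, with
\begin{equation}\label{slow}
\omega_V(r)+\Big(\omega_p(r)+\max_{|x|=r}|p(x)-q|\Big)\log r\to0\quad\text{as }r\to\infty.
\end{equation}
Assume that one of the following holds:
\begin{itemize}
\item[(a)] $V$ has a regular tail and $\omega_p(r)\log r=o(\omega_V(r))$;
\item[(b)] $p$ has a regular tail and $\omega_V(r)=o(\omega_p(r)\log r)$.
\end{itemize}
Then \eqref{nonloc} has sign-changing solutions for a sequence of eigenvalues $\lambda\to+\infty$.
\end{theorem}

In \cite{IPS} a ground state is obtained when $p$ stays sufficiently far below its limit. For bound states, neither the side nor the size of the deviation matters:

\begin{corollary}\label{cor}
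Assume \eqref{hV} and \eqref{hp}. Suppose that, outside a ball, $p(x)=q+A(x/|x|)|x|^{-m}$ with $m>0$ and $0\not\equiv A\in C^2(S^{N-1})$, and that $V$ is $C^1$ with $|\nabla V|\le C|x|^{-m-1}$. Then the eigenvalues of \eqref{nonloc} are unbounded above.
\end{corollary}

Our results say nothing about positive solutions, and they leave open the existence question for potentials with no regularity of the tail.

The difficulty comes from the Euclidean invariance of the equation at infinity. If $V$ is smooth, a solution of \eqref{loc} satisfies $\int(X\cdot\nabla V)u^2=0$ for every Killing field $X$ (compare \cite{EL}): the total force and torque exerted by $V$ must vanish. We turn this obstruction into a construction. First we find a mass distribution, far from the origin, which is in nondegenerate equilibrium as a rigid body in the tail of $V$. Then we show that \emph{every} mass distribution can be approximated by a rigid network, and we place positive and negative bumps along its edges.

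Networks of bumps were introduced for the autonomous equation by Musso, Pacard and Wei \cite{MPW} and by Ao, Musso, Pacard and Wei \cite{AMPW}, after work of Malchiodi \cite{Ma}; see also \cite{AMW}. Our building block, the wheel, is a variant of the configuration of \cite{MPW}, and its analysis follows the theory of prestressed frameworks \cite{CoW}. The main new ingredients are Propositions \ref{balance} and \ref{dense}.

Section 2 studies the tail of the coefficients and gives a critical point lemma. Section 3 constructs the networks. Section 4 reduces the equation to finite dimensions, uniformly in the number of bumps, and Section 5 proves the results stated above.

\section{Preliminaries}

A dilation of $x$ reduces us to $V^\infty=1$, at the price of replacing the constant $1$ in the definition of $\M$ by some $m_0>0$. We assume this from now on.

We call $b\in C^1(\R^N\setminus\{0\})$ a \emph{profile} if it is unbounded near the origin and has a limit in $[-\infty,+\infty]$ as $|x|\to\infty$. Regularity of the tail is used only through the next lemma.

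\begin{lemma}\label{blow}
If $a$ has a regular tail, there are $R_n\to\infty$, $\delta_n\ge R_n^{-C}$ and a profile $b$ such that $\delta_n^{-1}R_n\nabla a(R_nx)\to\nabla b(x)$ locally uniformly in $\R^N\setminus\{0\}$.
\end{lemma}

\begin{proof}
Under (R2), take $\delta_n=R_n^{-m}$. By the Arzel\`a--Ascoli theorem a subsequence of $(a(R_n\cdot)-a^\infty)/\delta_n$ converges in $C^1_{\rm loc}$, and its limit satisfies $\max_{|x|=r}|b|\asymp r^{-m}$.

Assume (R1) for $|x|\ge r_0$. Since $|\nabla\log|\nabla a||\le C/|x|$, the values of $|\nabla a|$ on an annulus $r\le|x|\le2r$ are comparable, and $\omega_a(r)\ge r^{-C}$ for large $r$. On a ball of centre $x$ and radius $c|x|$ the gradient differs from $\nabla a(x)$ by at most $|\nabla a(x)|/2$. As $a$ has a limit, this gives $\omega_a(r)\to0$.

Let $\overline a(r)$ and $\underline a(r)$ be the maximum and minimum of $a$ on $\{|x|=r\}$. They are locally Lipschitz. The gradient is radial where they are attained, so $|\overline a'|\asymp|\underline a'|\asymp\omega_a(r)/r$ almost everywhere. Since $a$ has no critical points, $\overline a$ has no local maximum and $\underline a$ has no local minimum. Hence both are eventually strictly monotone. Both tend to $a^\infty$, so it cannot happen that $\overline a$ increases while $\underline a$ decreases.

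Choose $R_n\to\infty$ such that $\delta_n:=\omega_a(R_n)\le\omega_a(r)$ for $r_0\le r\le R_n$. After subtracting constants, a subsequence of $a(R_n\cdot)/\delta_n$ converges in $C^1_{\rm loc}$ to some $b$. The functions $\overline b$ and $\underline b$ are monotone in the same directions as $\overline a$ and $\underline a$. Their variations over any interval are comparable to the integral of $\omega_b(r)/r$ over it. Since $\omega_b\ge1$ on $(0,1]$, $b$ is unbounded near $0$.

If $\int^\infty\omega_b\,dr/r<\infty$, then $\overline b$ and $\underline b$ have finite limits, which agree because $\overline b-\underline b\le\pi\omega_b$. Otherwise both limits are infinite. They agree because $\underline b\le\overline b$ and one combination of directions has been excluded.
\end{proof}

Let $\mathfrak e$ be the Lie algebra of Killing fields of $\R^N$. For $X\in\mathfrak e$ we write $e^X$ for its time one flow and $Xb=X\cdot\nabla b$. Given a profile $b$, let $H$ be the compact group $\{h\in SO(N):b\circ h=b\}$, let $\mathfrak h$ be its Lie algebra, and fix a complement $\mathfrak m$ of $\mathfrak h$ in $\mathfrak e$.

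\begin{lemma}\label{KW}
If $X\in\mathfrak e$ and $Xb\ge0$, then $X\in\mathfrak h$.
\end{lemma}

\begin{proof}
An orbit of $X$ is either recurrent or tends to infinity in both time directions. On an orbit avoiding the origin, $b$ is monotone, and therefore constant in both cases. These orbits fill a dense set, so $b\circ e^{tX}=b$ wherever both sides are defined. As $b$ is unbounded near the origin and locally bounded elsewhere, $e^{tX}$ fixes the origin.
\end{proof}

For a density or measure $\nu$ with compact support in $\R^N\setminus\{0\}$, set
\[
\Phi_\nu(Z):=\int b(e^Zx)\,d\nu(x),\qquad Z\in\mathfrak m,\quad e^{-Z}0\notin\supp\nu .
\]
If $\nu$ is smooth, a change of variables shows that $\Phi_\nu$ is smooth. The next proof adapts the classical fact that a generic tangent hyperplane touches a projective variety along a linear space \cite[Chapter 1]{GKZ}.

\begin{proposition}\label{balance}
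For every profile $b$ there is a probability density $\nu\in C_c^\infty(\R^N\setminus\{0\})$ such that $0$ is a nondegenerate critical point of $\Phi_\nu$.
\end{proposition}

\begin{proof}
We have $d\Phi_\nu(0)X=\int\nu\,Xb$. By Lemma \ref{KW}, $Xb$ takes both signs for every $X\in\mathfrak m\setminus\{0\}$. A convex cone contained in no half-space is the whole space, so
\begin{equation}\label{cone}
\{d\Phi_\nu(0):0\le\nu\in C_c^\infty(\R^N\setminus\{0\})\}=\mathfrak m^* .
\end{equation}
It suffices to find a signed $\nu$ for which $0$ is a nondegenerate critical point. Indeed, \eqref{cone} then gives $\nu_0\ge0$, positive on $\supp\nu$, with $d\Phi_{\nu_0}(0)=0$. The Hessian determinant for $\nu_0+t\nu$ is a nonzero polynomial in $t$, so we take $t>0$ small and normalize.

Let $r$ be the largest rank of $\nabla^2\Phi_\nu(0)$ among smooth signed $\nu$ with $d\Phi_\nu(0)=0$. The function $g\mapsto\int b(gx)\,d\nu$ on the Euclidean group is left $H$-invariant, and right translations only change $\nu$. Also, $(h,Z)\mapsto he^Z$ is a local diffeomorphism for $Z$ in a fixed small ball. Hence the Hessian of any $\Phi_\nu$ at any critical point in this ball has rank at most $r$.

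Let $\nu$ realize the rank $r$, and suppose that $\mathfrak k:=\ker\nabla^2\Phi_\nu(0)\ne\{0\}$. Write $Z=(Z',\xi)\in\mathfrak k^\perp\times\mathfrak k$. Near $0$, the solutions of $\partial_{Z'}\Phi_\nu=0$ form a graph $Z(\xi)=(Z'(\xi),\xi)$ tangent to $\mathfrak k$. Fix a small $\xi_0\in\mathfrak k$, and let $\mathcal C$ be the compact null set $\{e^{-Z(t\xi_0)}0:0\le t\le1\}$. Take any $\nu'\in C_c^\infty(\R^N\setminus\mathcal C)$ with
\begin{equation}\label{orth}
\int\nu'\,Yb=0\quad\text{for all }Y\in\mathfrak k .
\end{equation}
For small $\eps$ we eliminate $Z'$ from $\Phi_{\nu+\eps\nu'}$ in the same way. This gives a smooth function $\varphi_\eps(\xi)$ near the segment $[0,\xi_0]$. We claim that on this segment
\begin{equation}\label{gron}
|\nabla^2\varphi_\eps|\le C|\nabla\varphi_\eps|,
\end{equation}
with $C$ independent of $\eps$.

By \eqref{cone} we can fix in advance densities $\nu_i$ such that the $d\Phi_{\nu_i}$ form a basis of $\mathfrak m^*$ at every point near $0$. Given $\xi$, subtract from $\nu+\eps\nu'$ the combination of the $\nu_i$ which makes the corresponding point $Z$ critical. Its coefficients are $O(|\nabla\varphi_\eps(\xi)|)$. The new Hessian has rank at most $r$ and its $Z'Z'$ block is invertible, so its Schur complement vanishes. Before the subtraction the Schur complement was $\nabla^2\varphi_\eps(\xi)$. This proves \eqref{gron}.

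Now $\partial_\eps\varphi_\eps|_{\eps=0}=\Phi_{\nu'}\circ Z$, so \eqref{orth} gives $\nabla\varphi_\eps(0)=O(\eps^2)$. By \eqref{gron} and Gronwall's lemma, $\varphi_\eps(\xi_0)-\varphi_\eps(0)=O(\eps^2)$. Hence $\Phi_{\nu'}(Z(\xi_0))=\Phi_{\nu'}(0)$. As $\nu'$ is subject only to \eqref{orth}, there is $Y\in\mathfrak k$ such that
\begin{equation}\label{ruled}
b\circ e^{Z(\xi_0)}=b+Yb\quad\text{in }\R^N\setminus\mathcal C .
\end{equation}
The left side is unbounded near $e^{-Z(\xi_0)}0$, while the right side is locally bounded away from $0$. So $e^{Z(\xi_0)}$ fixes the origin. Since $\xi_0$ is arbitrary, $\mathfrak k\subset\mathfrak{so}(N)$.

On each sphere centred at $0$, the functions $b$ and $Yb$ are then orthogonal in $L^2$, and the left side of \eqref{ruled} has the same norm as $b$. Thus $Yb=0$, and $e^{Z(\xi_0)}\in H$ for all small $\xi_0$. It follows that $\mathfrak k\subset\mathfrak h\cap\mathfrak m=\{0\}$, a contradiction.
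\end{proof}

We shall find critical points by the following form of Wa\.zewski's principle (see \cite{Co}).

\begin{lemma}\label{waz}
Let $M$ be a closed manifold, let $U^\pm$ be bounded open convex neighbourhoods of $0$ in Euclidean spaces, and let $\mathcal L\in C^1(M\times\overline{U^+}\times\overline{U^-})$. Let $\Theta^\pm\in C^1(U^\pm)$ be convex and nonnegative, vanish at $0$, and tend to $+\infty$ at $\partial U^\pm$. Then $\mathcal L+\Theta^+-\Theta^-$ has a critical point.
\end{lemma}

\begin{proof}
By convexity $z\cdot\nabla\Theta^\pm(z)\ge\Theta^\pm(z)$. So for large $c$ we have $|\nabla\Theta^\pm|>\sup|\nabla\mathcal L|$ on $\{\Theta^\pm=c\}$. Consider the compact set $B=M\times\{\Theta^+\le c\}\times\{\Theta^-\le c\}$. The negative gradient of $\mathcal L+\Theta^+-\Theta^-$ points strictly inwards on $\{\Theta^+=c\}$ and strictly outwards on $\{\Theta^-=c\}$.

If it has no zero in $B$, a smooth approximation has the same properties and decreases the function at a uniform rate. Every trajectory then leaves $B$ through $\{\Theta^-=c\}$, and the exit time is continuous. This is absurd if $U^-=\{0\}$. Otherwise it yields a retraction of the convex body $\{\Theta^-\le c\}$ onto its boundary, which is impossible.
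\end{proof}

Let $A$ be a symmetric operator whose eigenvalues have modulus at least $a>0$. Write $z=z^++z^-$ according to its positive and negative spaces, and call $\{|z^+|,|z^-|\le\rho\}$ its \emph{box of radius $\rho$}. In this box,
\begin{equation}\label{sign}
|v-Az|\le\frac{a\rho}4\ \text{ and }\ |z^\pm|\ge\frac\rho2\quad\Longrightarrow\quad\pm z^\pm\cdot v>0 .
\end{equation}\section{A density result for rigid networks}

A \emph{network} is a finite connected graph embedded in $\R^N$ with straight edges, in which adjacent edges form angles larger than $\pi/3$. Numbers $T_e\ne0$, called tensions, are \emph{balanced} if at every vertex the sum of $T_e$ times the unit vector along $e$ issuing from that vertex is zero.

A \emph{displacement} $y$ assigns a vector to each vertex. It is \emph{rigid} if it is the restriction of a Killing field. We write $\Delta_e^\parallel y$ and $\Delta_e^\perp y$ for the components, along and across $e$, of the difference of the values of $y$ at the ends of $e$. Given numbers $\kappa_e$, we set
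\begin{equation}\label{H}
\mathcal H(y):=\sum_e\frac{T_e}{|e|}\Big(|\Delta_e^\perp y|^2-\kappa_e|\Delta_e^\parallel y|^2\Big).
\end{equation}
If the tensions are balanced, rigid displacements lie in the kernel of $\mathcal H$ for every choice of the $\kappa_e$.

Let $v_j=e^{2\pi ij/8}\in\mathbb C\subset\R^N$ and $s=2\sin(\pi/8)<1$. A \emph{wheel} is a similar copy of the following planar network:
\begin{itemize}
\item the inner octagon with vertices $v_j$ and tension $1$;
\item the outer octagon with vertices $2v_j$ and tension $-1$;
\item the spokes $[v_j,2v_j]$, with tension $s$.
\end{itemize}
Its smallest angle is $3\pi/8$. It is balanced because $v_{j+1}+v_{j-1}-2v_j=-s^2v_j$. We allow its edges to be subdivided by additional vertices, each piece keeping its tension.

\begin{lemma}\label{wheel}
Fix a wheel and a complement of its rigid displacements. Suppose that $\kappa_e$ depends only on $|T_e|$ and a parameter $\kappa\to\infty$, with $\kappa_e=\kappa-\log|T_e|+o(1)$. Then for large $\kappa$ the eigenvalues of $\mathcal H$ on this complement are bounded away from zero.
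\end{lemma}

\begin{proof}
Split a displacement into a part which is affine on each of the $24$ original edges and a part which vanishes at the $16$ original vertices. The parts are $\mathcal H$-orthogonal, since the increments of the second one add up to zero along each original edge. On the second part, $\mathcal H$ is a direct sum of uniformly definite forms, one for each original edge and direction. So we may assume that there is no subdivision, and that the wheel is the model above.

Write $\mathcal H=-\kappa\mathcal K+\mathcal S+o(1)$, where
\[
\mathcal K(y)=\sum_e\frac{T_e}{|e|}|\Delta_e^\parallel y|^2,\qquad
\mathcal S(y)=\sum_e\frac{T_e}{|e|}\Big(|\Delta_e^\perp y|^2+\log|T_e|\,|\Delta_e^\parallel y|^2\Big).
\]
If the lemma fails, a limit of unit eigenvectors is a nonrigid $y\in\ker\mathcal K$ which is $\mathcal S$-orthogonal to $\ker\mathcal K$. We show that no such $y$ exists.

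The condition $y\in\ker\mathcal K$ says that the numbers $T_e\Delta_e^\parallel y/|e|$ are balanced. Each vertex has three pairwise nonparallel edges, so balanced tensions are unique up to a common factor. Hence $\ker\mathcal K$ is the sum of three $\mathcal S$-orthogonal subspaces: the multiples of the dilation $y(x)=x$, the planar displacements with all $\Delta_e^\parallel y=0$, and the displacements normal to the plane. On the dilation, $\mathcal S=8s\log s\ne0$.

A planar displacement of this kind rotates the $j$-th inner edge, outer edge and spoke with angular velocities $\alpha_j$, $\beta_j$ and $\gamma_j$. The $j$-th trapezoid closes up, so
\[
(\alpha_j-2\beta_j)(v_{j+1}-v_j)+\gamma_{j+1}v_{j+1}-\gamma_jv_j=0 .
\]
Thus $\gamma_{j+1}=\gamma_j=2\beta_j-\alpha_j$. After subtracting a rotation, $\gamma_j=0$ and $\beta_j=\alpha_j/2$. Then
\[
\mathcal S=s\sum_j\alpha_j^2-2s\sum_j\beta_j^2=\frac s2\sum_j\alpha_j^2,
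\]
which is positive unless the displacement is rigid.

Finally, take one normal direction, with values $A_j$ at $v_j$ and $B_j$ at $2v_j$. Then
\[
\mathcal S=\frac1s\sum_j(A_{j+1}-A_j)^2+s\sum_j(B_j-A_j)^2-\frac1{2s}\sum_j(B_{j+1}-B_j)^2 .
\]
On the Fourier mode $l\in\mathbb Z/8$, with $\mu=\sin^2(\pi l/8)/\sin^2(\pi/8)$, its matrix is
\[
s\begin{pmatrix}1+\mu&-1\\-1&1-\mu/2\end{pmatrix},
\]
with determinant $s^2\mu(1-\mu)/2$. The kernel has dimension one for $l=0,\pm1$ and is trivial otherwise. It therefore consists of the affine functions on the plane, which are rigid displacements.
\end{proof}

Consider now a network made of disjoint wheels joined by further edges, called \emph{bars}. Let $\mathcal Y$ be the space of displacements which are rigid on each wheel. For a bar $\beta=[P,Q]$ set
\[
\lambda_\beta(Y):=(P-Q)\cdot(Y(P)-Y(Q)),\qquad Y\in\mathcal Y .
\]
We call the network a \emph{frame} if it spans $\R^N$ affinely and there are numbers $\sigma_\beta\ne0$ such that
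\begin{equation}\label{frame}
\sum_\beta\sigma_\beta\lambda_\beta=0\ \text{ on }\mathcal Y,\qquad
\text{and the kernel of }\ \mathcal B:=\sum_\beta\sigma_\beta\frac{\lambda_\beta^2}{|\beta|^2}\ \text{ is the space of rigid displacements.}
\end{equation}
We denote by $\nu_\Gamma$ the length measure of a network $\Gamma$, normalized to mass one.

\begin{proposition}\label{dense}
Let $\mathcal A\subset\R^N$ be an open annulus. Every probability measure with compact support in $\mathcal A$ is a weak limit of measures $\nu_\Gamma$, where the $\Gamma\subset\mathcal A$ are frames.
\end{proposition}

\begin{proof}
\emph{Step 1: the centres.} Put $n_0=1$ if $N=2$ and $n_0=N+1$ if $N\ge3$. In a finite sequence of points $z_i$, call $z_i$ and $z_j$ neighbours if $0<|i-j|\le n_0$. We want the segments joining neighbours to lie in $\mathcal A$, and their normalized length measure to be close to the given measure.

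It suffices to treat an atomic measure with masses $m_1,\dots,m_l$. Take small disjoint balls around the atoms and a large number $L$. Let the sequence zigzag in the $i$-th ball until it has produced length $Lm_i+O(1)$, and then travel to the next ball in short steps along a fixed route. For $N=2$ we arrange that the polygonal arc is simple. For $N\ge3$ we put the points in general position. In both cases the segments meet only at common endpoints.

\emph{Step 2: the links.} Put a very small wheel, generically oriented, at each $z_i$. We choose pairwise disjoint segments, called links, which join interior points of outer edges of neighbouring wheels. Each link makes an angle larger than $\pi/3$ with the lines of these two edges, and meets no wheel elsewhere.

For $N=2$ we take the part of $[z_i,z_j]$ between the two wheels. The angles are at least $3\pi/8$.

For $N\ge3$, each of the two wheels has a pair of opposite outer edges making an angle at least $3\pi/8$ with $z_j-z_i$. We use four links, joining each edge of the first pair to each edge of the second. By genericity, the linked edges lie on skew lines, and a link meets the planes of its two wheels only at its ends. A point outside two skew lines lies on at most one common transversal. So, in the two-parameter family of possible links, those meeting a previously chosen link form a null set, and we can choose the links disjoint.

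\emph{Step 3: the bars.} Parametrize the lines of two linked edges affinely by $P(t)$ and $Q(t')$, so that the link is $[P(0),Q(0)]$. With a suitable orientation, the segments $[P(t),Q(e^t-1)]$ with $t$ small are pairwise disjoint. No nonzero polynomial in $(t,t')$ vanishes on an arc of the curve $t'=e^t-1$. Hence we can choose $15$ points on this curve, arbitrarily close to $(0,0)$, such that no nonzero polynomial of degree at most $4$ vanishes at all of them.

We replace the link by the corresponding $15$ bars, and add their ends to the vertices. This gives a network $\Gamma$. All pairs of neighbours are joined by the same number of bars, and the wheels are as small as we please. Thus $\nu_\Gamma$ is close to the measure of Step 1.

\emph{Step 4: proof of \eqref{frame}.} Let $Y\in\mathcal Y$ be given by the Killing fields $X$ and $X'$ on two linked wheels. The function
\[
\lambda_Y(P,Q):=(P-Q)\cdot(X(P)-X'(Q))=(P-Q)\cdot(X-X')(P)=(P-Q)\cdot(X-X')(Q)
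\]
is affine in $P$ and affine in $Q$. On a link it is a polynomial of degree at most $2$ in $(t,t')$.

Let $\Sigma$ be the space of all $(\sigma_\beta)$ with $\sum\sigma_\beta\lambda_\beta=0$. If $\lambda_Y$ vanishes at $14$ of the $15$ points of a link, it vanishes identically: multiply it by a nonzero affine function vanishing at the last point. So each $\lambda_\beta$ is a combination of the others, and no coordinate vanishes identically on $\Sigma$. We take a generic $\sigma\in\Sigma$. Then all $\sigma_\beta\neq0$, and $\mathcal B=\mathcal B_\sigma$ has maximal rank among the forms $\mathcal B_{\sigma'}$, $\sigma'\in\Sigma$.

Let $Y\in\ker\mathcal B$. Then $\mathcal B_{\sigma'}(Y)=0$ for every $\sigma'\in\Sigma$, since otherwise $\mathcal B_{\sigma+\eps\sigma'}$ would have larger rank for small $\eps\neq0$. Thus the vector $(\lambda_\beta(Y)^2/|\beta|^2)_\beta$ is orthogonal to $\Sigma$, and so it equals $(\lambda_\beta(Y'))_\beta$ for some $Y'\in\mathcal Y$. By the choice of the $15$ points, on each link we get the polynomial identity
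\[
\lambda_Y(P(t),Q(t'))^2=|P(t)-Q(t')|^2\,\lambda_{Y'}(P(t),Q(t')).
\]
For small real $t$, the quadratic $t'\mapsto|P(t)-Q(t')|^2$ has a nonreal root. The real affine function $t'\mapsto\lambda_Y$ vanishes there, and so it is zero. Hence $\lambda_Y\equiv0$ on every pair of linked edges.

If $N=2$, it follows that $X-X'$ vanishes on a segment, so $X=X'$ and $Y$ is rigid. If $N\ge3$, two opposite edges span the plane of a wheel, so $\lambda_Y(P,Q)=0$ for all $P,Q$ on neighbouring wheels. Thus $Y$ preserves to first order all distances within any $N+2$ consecutive wheels. These span $\R^N$, so $Y$ agrees on them with one Killing field. Successive groups share $N+1$ wheels, which also span $\R^N$. Hence $Y$ is rigid.
\end{proof}

\section{A reduction result}

In this section we assume \eqref{hV}, \eqref{hp} and \eqref{slow}. Let $w$ be the positive radial solution of $-\Delta w+w=w^{q-1}$ in $H^1(\R^N)$. We use two standard facts: $w+|\nabla w|\le Ce^{-|x|}$ (see \cite{BeL,GNN}), and the kernel of $-\Delta+1-(q-1)w^{q-2}$ is spanned by the partial derivatives of $w$ (see \cite{K,W}).

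Let $G$ be the decaying fundamental solution of $-\Delta+1$, and set
\[
\gamma:=\int_{\R^N} w^{q-1}e^{x\cdot e_1}dx,\qquad\psi(r):=-\gamma^2G'(r)>0,\qquad\kappa(r):=-r\psi'(r)/\psi(r).
\]
The function $\psi$ is a multiple of $r^{1-N/2}K_{N/2}(r)$. The expansion of the Bessel function gives, as $r\to\infty$,
\begin{equation}\label{psi}
\psi(r)\sim cr^{-(N-1)/2}e^{-r},\qquad\kappa(r)=r+\tfrac{N-1}2+O(1/r),\qquad|\psi''|\le C\psi .
\end{equation}

Fix $c_0\in(0,1/2)$. For large $\ell$ and $R$ we consider a number $t\in[1,R]$, signs $\eps_i=\pm1$, and points $\mathbf x=(x_1,\dots,x_k)$ with
\begin{equation}\label{adm}
k\le R,\qquad|x_i-x_j|\ge\ell/2\quad(i\ne j),\qquad2c_0R\le|x_i|\le R/c_0 .
\end{equation}
All statements hold for $\ell$ large and $R\ge R(\ell)$. The positive constants $C,c,\eta$ may change from line to line and do not depend on $\ell,R,k,t$ or the points. From now on, $o(1)$ denotes a quantity tending to zero uniformly as $R\to\infty$ with $\ell$ fixed.

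Set $w_i=w(\cdot-x_i)$, $U=\sum\eps_iw_i$ and $D(x)=\min_i|x-x_i|$, and let $C_i$ be the Voronoi cell of $x_i$. Fix $\theta\in(2/q,1)$ and put $\|\phi\|_*=\sup e^{\theta D}|\phi|$. Since the points are separated,
\begin{equation}\label{tails}
\sum_{j\ne i}w_j\le Ce^{-\eta\ell}e^{-(\theta+\eta) D}\quad\text{in }C_i .
\end{equation}
Fix a field $\zeta(x)=\zeta_0(|x|)x\in C_c^\infty(B_1,\R^N)$ with $\int\zeta\otimes\nabla w=\mathrm{Id}$. We study the problem
\begin{equation}\label{proj}
-\Delta u+Vu=t^{q-p(x)}|u|^{p(x)-2}u+\sum_i\mu_i,\qquad\int u\,\zeta(\cdot-x_i)=0\quad(1\le i\le k),
\end{equation}
where $\mu_i=c_i\cdot\zeta(\cdot-x_i)$ and the vectors $c_i\in\R^N$ are unknown. The deviation from the autonomous equation is described by
\[
\mathcal P(x,u):=\frac{V(x)-1}2u^2-t^{q-p(x)}\frac{|u|^{p(x)}}{p(x)}+\frac{|u|^q}q .
\]
By \eqref{slow}, $t^{q-p(x)}=1+o(1)$ for $|x|\ge c_0R/2$. For $|x|\le c_0R$ this factor is at most $R^C$, while $D\ge c_0R$. So in that ball it is absorbed by any positive power of $|u|$ when $\|u\|_*\le C$.

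\begin{lemma}\label{red}
Problem \eqref{proj} has a solution $u=u(\mathbf x,t)$, of class $C^1$ in $(\mathbf x,t)$, with
\begin{equation}\label{est}
\|u-U\|_*+\max_i|c_i|\le Ce^{-\eta\ell},\qquad|u|+|\nabla u|\le Ce^{-\theta D}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the linear problem
\[
-\Delta\phi+V\phi-(q-1)|U|^{q-2}\phi=f+\sum_i c_i\cdot\zeta(\cdot-x_i),\qquad\int\phi\,\zeta(\cdot-x_i)=g_i .
\]
We claim that $\|\phi\|_*+\max|c_i|\le C(\|f\|_*+\max|g_i|)$. Otherwise there is a sequence with $\ell,R\to\infty$ along which the left side equals $1$ and the data tend to zero. Choose a point $x^*$ where $e^{\theta D}|\phi|\ge1/4$, or else $x^*=x_i$ with $|c_i|\ge1/2$. The functions $e^{\theta D(x^*)}\phi(x^*+\cdot)$ are bounded by $e^{\theta|x|}$, so a subsequence converges locally uniformly.

If $D(x^*)$ stays bounded, we obtain after a translation a pair $(\phi,c)\ne0$ with
\[
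-\Delta\phi+\phi-(q-1)w^{q-2}\phi=c\cdot\zeta,\qquad\int\phi\,\zeta=0 .
\]
If $D(x^*)\to\infty$, we obtain a nonzero solution of $-\Delta\phi+\phi=0$ or of $-\Delta\phi+V\phi=0$. In all cases the potential tends to $1$ at infinity and $|\phi|\le Ce^{\theta|x|}$. Comparison outside a ball with $\eps e^{\theta'|x|}+Ce^{-\theta'|x|}$, where $\theta<\theta'<1$, shows that $\phi$ decays exponentially. In the first case, testing with $\nabla w$ gives $c=0$, and then $\phi=0$. In the other cases $\phi=0$ by \eqref{hV}. This proves the claim.

The linear problem is Fredholm of index zero on $H^1\times\R^{Nk}$. By comparison, its solutions have finite norm $\|\cdot\|_*$ when $f$ does. So it is uniquely solvable.

Now write $u=U+\phi$. By \eqref{tails} and the remarks preceding the lemma, $U$ solves \eqref{proj} with $c_i=0$ up to errors of size $Ce^{-\eta\ell}+o(1)$ in these norms. If $\|\phi\|_*$ is small, the derivative of the nonlinearity at $U+\phi$ is uniformly close to $(q-1)|U|^{q-2}$. The contraction principle gives a locally unique solution, and interior estimates give the gradient bound. The norms $\|\cdot\|_*$ for nearby $\mathbf x$ are equivalent, so the implicit function theorem gives the $C^1$ dependence.
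\end{proof}

Define the reduced energy
\[
F(\mathbf x,t):=\int_{\R^N}\Big(\frac{|\nabla u|^2+Vu^2}2-t^{q-p(x)}\frac{|u|^{p(x)}}{p(x)}\Big)dx,\qquad u=u(\mathbf x,t).
\]
Differentiating the constraints in \eqref{proj}, we find
\begin{equation}\label{dF}
\nabla_{x_i}F=\int u\nabla\mu_i=-\int\mu_i\nabla u=-\eps_ic_i+O(e^{-\eta\ell}|c_i|).
\end{equation}
In particular, all $\mu_i$ vanish when $\nabla_{\mathbf x}F=0$.

The number $k$ will be unbounded for fixed $\ell$. It is therefore essential that the errors in the forces cancel in pairs, and that they disappear from the total force and torque.

\begin{lemma}\label{force}
{\rm(i)} We have $\nabla_{x_i}F=\sum_{j\ne i}F_{ij}+f_i$, where $F_{ij}=-F_{ji}$, $\sum_i|f_i|=o(1)$, and
\[
\big|F_{ij}+\eps_i\eps_j\gamma^2\nabla G(x_i-x_j)\big|\le Ce^{-\eta\ell}e^{-|x_i-x_j|}+o(1)\,e^{-\eta|x_i-x_j|}.
\]
{\rm(ii)} If $X\in\mathfrak e$ and $|X(x)|\le C(R+|x|)$, then
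\[
\sum_iX(x_i)\cdot\nabla_{x_i}F=\int_{|x|\ge c_0R}X\cdot\nabla_x\mathcal P(x,u)\,dx+O(e^{-\eta R}).
\]
\end{lemma}

\begin{proof}
We prove (i). Let $S=-\Delta u+u=|u|^{q-2}u+\sum\mu_i-\mathcal P_u(x,u)$ and $S_i=S\mathbf 1_{C_i}$, so that $u=\sum_jG*S_j$. Since $\nabla G$ is odd, the quantity $\int S_i\,\nabla G*S_j$ is antisymmetric in $(i,j)$. By \eqref{dF},
\begin{equation}\label{split}
\nabla_{x_i}F=-\sum_{j\ne i}\int S_i\,\nabla G*S_j+\int_{C_i}|u|^{q-2}u\nabla u-\int_{C_i}\mathcal P_u(x,u)\nabla u .
\end{equation}
Fix $\alpha\in(1,\theta q/2)$, and note that $\theta q/2<\theta(q-1)$. We treat the three terms in turn.

By \eqref{tails} and \eqref{est}, the function $|u|^{q-2}u\mathbf 1_{C_i}+\mu_i-\eps_iw_i^{q-1}$ is bounded both by $Ce^{-\eta\ell}$ and by $Ce^{-\theta(q-1)|x-x_i|}$. Also $|\mathcal P_u(x,u)|\le o(1)e^{-\theta D/2}$. Interpolating, we get
\[
|S_i-\eps_iw_i^{q-1}|\le Ce^{-\eta\ell}e^{-\alpha|x-x_i|}+o(1)e^{-\theta|x-x_i|/2}.
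\]
Since $|\nabla G|*e^{-\alpha|\cdot|}*e^{-\alpha|\cdot|}\le Ce^{-|\cdot|}$, we may replace $S_i,S_j$ by $\eps_iw_i^{q-1},\eps_jw_j^{q-1}$ within the stated error.

It remains to evaluate $\nabla G*g$ for the radial function $g=w^{q-1}*w^{q-1}=O(e^{-\alpha'|x|})$, where $\alpha'>\alpha$. At a point $z$, the part of $g$ outside $B_{|z|-1}$ contributes $O(e^{-\alpha|z|})$. By the mean value property for $\Delta-1$, the part inside contributes $\nabla G(z)\int_{B_{|z|-1}}g\,e^{x\cdot e_1}$. Hence $\nabla G*g(z)=\gamma^2\nabla G(z)+O(e^{-\alpha|z|})$.

The second term in \eqref{split} is the sum of the fluxes of $|u|^q/q$ through the faces $\partial C_i\cap\partial C_j$. These fluxes are antisymmetric. They are $O(e^{-\alpha|x_i-x_j|})$, because $D=|x-x_i|\ge|x_i-x_j|/2$ on such a face.

In the third term we insert a cutoff function which vanishes in $B_{c_0R/2}$ and equals $1$ outside $B_{c_0R}$, and we integrate by parts. The terms produced by the cutoff are $O(e^{-\eta R})$. The fluxes are antisymmetric and of size $o(1)e^{-\eta|x_i-x_j|}$. The remaining integrand is
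\begin{equation}\label{dP}
\nabla_x\mathcal P=\frac{u^2}2\nabla V+t^{q-p(x)}\frac{|u|^{p(x)}}{p(x)}\Big(\log t-\log|u|+\frac1{p(x)}\Big)\nabla p,
\end{equation}
which is $o(1)u^2/R$ by \eqref{slow}. We include all fluxes in $F_{ij}$ and the rest in $f_i$. Since $k\le R$, (i) follows.

We prove (ii). Write $X(x)-X(x_i)=A(x-x_i)$ with $A$ antisymmetric. The function $A(x-x_i)\cdot\nabla\mu_i$ is a combination of the components of $\zeta(\cdot-x_i)$, so it is orthogonal to $u$. Thus \eqref{dF} gives
\[
\sum_iX(x_i)\cdot\nabla_{x_i}F=-\sum_i\int\mu_i\,Xu=-\int\mathcal P_u(x,u)\,Xu,
\]
where we used the identity $\int(-\Delta u+u-|u|^{q-2}u)Xu=0$. It remains to insert the same cutoff and integrate by parts.
\end{proof}

\section{Proofs of main theorems}

\subsection{Proof of Theorem \ref{var}}
We choose first a frame, then $\ell$, and finally $R$.

\medskip
\noindent\emph{Step 1: the frame.} Apply Lemma \ref{blow} to $a=V$ in case (a) and to $a=p$ in case (b). From now on $R=R_n$. Let $\nu$ be given by Proposition \ref{balance}, and let $a_0>0$ be the smallest modulus of an eigenvalue of $A_0=\nabla^2\Phi_\nu(0)$. Fix an open annulus $\mathcal A\supset\supp\nu$ with compact closure in $\R^N\setminus\{0\}$.

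Choose $\rho_0$ so small that, on the box of $A_0$ of radius $\rho_0$, the sets $e^Z\overline{\mathcal A}$ avoid the origin, $(h,Z)\mapsto he^Z$ is a local diffeomorphism, and $|\nabla\Phi_\nu(Z)-A_0Z|\le a_0\rho_0/16$. Since $b$ is $C^1$, Proposition \ref{dense} gives a frame $\Gamma\subset\mathcal A$ such that
\begin{equation}\label{Zbox}
|\nabla\Phi_{\nu_\Gamma}(Z)-A_0Z|\le a_0\rho_0/8\quad\text{on this box.}
\end{equation}
Constants may now depend on $\Gamma$.

The wheels keep their tensions, and a bar receives the tension $T_\beta=\ell^{-5}\sigma_\beta|\beta|$. For every edge $e$ define $r_e$ by $\psi(r_e)=|T_e|\psi(\ell)$, and put $\kappa_e=\kappa(r_e)$. By \eqref{psi}, both $r_e$ and $\kappa_e$ are $\ell+O(\log\ell)$, and Lemma \ref{wheel} applies to the wheels with $\kappa=\kappa(\ell)$.

Let $n_e$ be an even integer nearest to $R|e|/r_e$. Divide each edge of $R\Gamma$ into $n_e$ equal segments, called \emph{bonds}. Let $k\asymp R/\ell$ be the number of division points, vertices included. The vertices get the sign $+$. Along an edge, the signs are constant if $T_e>0$ and alternate if $T_e<0$.

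\medskip
\noindent\emph{Step 2: coordinates.} We move these points by three groups of variables.

\emph{The vertices.} On each wheel fix a complement of the rigid displacements, and let $y$ range over the direct sum of these complements. Let $Y$ range over a complement of the rigid displacements in $\mathcal Y$, and represent $Y$ on the $l$-th wheel by a Killing field $Y_l$ depending linearly on $Y$. A vertex $P$ of this wheel is moved to $e^{Y_l}(P+y(P))$. We take $y$ in the box of radius $\ell^{-4}$ of $\mathcal H$, the sum of the forms \eqref{H} of the wheels. We take $Y$ in the box of radius $\ell^{-3}$ of $-\mathcal B$.

\emph{The bonds.} If the ends of $e$ have been moved to $P'$ and $Q'$, we join $RP'$ to $RQ'$ by the bond vectors
\[
d_{e,i}=\frac{R(Q'-P')}{n_e}+\xi_{e,i}\quad(1\le i\le n_e),\qquad\sum_i\xi_{e,i}=0 .
\]
Let $\xi_{e,i}^\iota$, $1\le\iota\le N$, be the components of $\xi_{e,i}$ in a fixed orthonormal basis whose first vector is the original direction $\hat e$ of $e$. We require $|\xi^\iota_{e,i}|\le\ell^{-8}$.

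\emph{The position.} Finally we apply the isometry $x\mapsto R\,he^Z(x/R)$ to all points, with $h\in H$ and $Z$ in its box.

The resulting map $(h,Z,Y,y,\xi)\mapsto\mathbf x\in\R^{Nk}$ is a local diffeomorphism, because $\Gamma$ spans $\R^N$ and $Y,y$ are small. We have
\begin{equation}\label{bond}
d_{e,i}=r_e\hat e+O(\ell^{-2}).
\end{equation}
The intrinsic and Euclidean distances on $\Gamma$ are comparable. So, before the last isometry, the deformation of $R\Gamma$ differs from the identity by a map with Lipschitz constant $O(\ell^{-3})$. As all angles of $\Gamma$ exceed $\pi/3$, points not joined by a bond are at distance at least $(1+c)\ell$. In particular \eqref{adm} holds with a suitable $c_0$.

We add a variable $z\in[-1,1]$ and set
\[
t^q=\frac{e^zk}{qm_0}\int w^q,\qquad\mathcal L:=t^{-2}F(\mathbf x,t)+m_0t^{q-2}.
\]

\medskip
\noindent\emph{Step 3: the model energy.} Let $\mathcal E(\mathbf x)=-\gamma^2\sum_{\rm bonds}\eps_i\eps_jG(x_i-x_j)$. We claim that for every variation $\dot{\mathbf x}$,
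\begin{equation}\label{model}
|dF[\dot{\mathbf x}]-d\mathcal E[\dot{\mathbf x}]|\le\ell^{-20}\psi(\ell)\Big(\sum_{\rm bonds}|\dot x_i-\dot x_j|+\max_i|\dot x_i|\Big).
\end{equation}
By Lemma \ref{force}(i), $dF[\dot{\mathbf x}]=\sum_{i<j}F_{ij}\cdot(\dot x_i-\dot x_j)+\sum_if_i\cdot\dot x_i$. Using the distances found in Step 2, we bound the left side of \eqref{model} by
\[
Ce^{-(1+\eta)\ell}\sum_{i<j}e^{-\eta|x_i-x_j|}|\dot x_i-\dot x_j|+o(1)\max_i|\dot x_i| .
\]
Estimate $|\dot x_i-\dot x_j|$ by the sum of the increments along a path of bonds of length at most $C|x_i-x_j|$. Since the points are separated, the sum of $e^{-\eta|x_i-x_j|}$ over the pairs whose path uses a given bond is bounded. Together with \eqref{psi}, this proves \eqref{model}.

\medskip
\noindent\emph{Step 4: the variables $\xi$.} The energy of a bond of $e$ is $-\sgn(T_e)\gamma^2G(d)$. By \eqref{psi} and \eqref{bond}, its Hessian in the chosen basis is
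\[
\psi(\ell)\Big(\frac{T_e}{r_e}\operatorname{diag}(-\kappa_e,1,\dots,1)+O(\ell^{-2}|T_e|)\Big).
\]
Let $\varsigma_{e,\iota}$ be the sign of its $\iota$-th diagonal entry. Suppose that $|\xi^\iota_{e,i}|\ge\ell^{-8}/2$ for some $i$. Let $i_+$ and $i_-$ be indices where $\xi^\iota_{e,i}$ is largest and smallest. These numbers have sum zero, so $\xi^\iota_{e,i_+}-\xi^\iota_{e,i_-}\ge\ell^{-8}/2$.

Let $\partial$ be the variation which increases $\xi^\iota_{e,i_+}$ and decreases $\xi^\iota_{e,i_-}$ at unit speed. For it, the bracket in \eqref{model} equals $3$. Since $|T_e|\ge c\ell^{-5}$, we get
\begin{equation}\label{sxi}
\varsigma_{e,\iota}\,\partial F\ge\psi(\ell)\big(c|T_e|\ell^{-9}-C|T_e|\ell^{-10}-3\ell^{-20}\big)>0 .
\end{equation}

\medskip
\noindent\emph{Step 5: the variables $y$ and $Y$.} Let $\mathcal W(Y,y)=\sum_e\mathcal W_e(L_e)$, where $L_e$ is the distance between the moved ends of $e$ and
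\[
\mathcal W_e'(L)=\sgn(T_e)\,\psi(r_eL/|e|)/\psi(\ell).
\]
At $L=|e|$ we have $\mathcal W_e'=T_e$ and $\mathcal W_e''=-\kappa_eT_e/|e|$, and $|\mathcal W_e'''|\le C\ell^2|T_e|$ in our range. The derivative of $\mathcal E$ with respect to the ends of $e$ is $R$ times the average of the bond forces along $e$. Neglecting $\xi$ changes this average by $O(\ell^{-8}\psi(\ell))$, and the rounding of $n_e$ changes it by $o(1)$. By \eqref{model},
\[
\nabla_{Y,y}F=R\psi(\ell)\big(\nabla_{Y,y}\mathcal W+O(\ell^{-8})\big).
\]

The part of $\mathcal W$ coming from the wheels does not depend on $Y$. At $y=0$ it has zero gradient and Hessian $\mathcal H$, and its third derivatives are $O(\ell^2)$.

The part coming from the bars has first, second and third derivatives of size $O(\ell^{-5})$, $O(\ell^{-4})$ and $O(\ell^{-3})$. At $Y=y=0$ its gradient in $Y$ is $\ell^{-5}\sum\sigma_\beta\lambda_\beta=0$, and its Hessian in $Y$ is
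\[
-\ell^{-5}\sum_\beta\kappa_\beta\sigma_\beta\frac{\lambda_\beta^2}{|\beta|^2}+O(\ell^{-5})=-\ell^{-4}\mathcal B+O(\ell^{-5}\log\ell).
\]
Taylor's formula gives
\begin{equation}\label{sy}
\frac{\nabla_yF}{R\psi(\ell)}=\mathcal Hy+O(\ell^{-5}),\qquad
\frac{\ell^4\,\nabla_YF}{R\psi(\ell)}=-\mathcal BY+O(\ell^{-4}\log\ell).
\end{equation}
The errors are negligible compared with the radii $\ell^{-4}$ and $\ell^{-3}$. By Lemma \ref{wheel} and \eqref{frame}, the implication \eqref{sign} applies to both variables when $\ell$ is large.

\medskip
\noindent\emph{Step 6: the variable $Z$.} A unit variation of $Z$ moves the points with velocities $RX(x_i/R)$, where $X$ lies in a bounded subset of $\mathfrak e$. We apply Lemma \ref{force}(ii) and \eqref{dP}. Since $\delta_n\ge R^{-C}$, exponentially small terms are negligible, including the contribution of the region $|x|\ge2R/c_0$.

In case (a) the first term of \eqref{dP} dominates. In case (b) the term containing $\log t=(1/q+o(1))\log R$ dominates. By Lemma \ref{blow} and \eqref{est}, the derivative of $F$ is
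\[
\Lambda\Big(\frac1k\sum_i(Xb)(x_i/R)+O(e^{-\eta\ell})+o(1)\Big),
\]
where $\Lambda=\frac12k\delta_n\int w^2$ in case (a) and $\Lambda=\frac1qk\delta_n\log t\int w^q$ in case (b).

All bonds have length $\ell+O(\log\ell)$, and the rescaled network is deformed by $O(\ell^{-3})$. So for large $\ell$ and $R$ the average above is uniformly as close as we wish to $\int(Xb)(he^Zx)\,d\nu_\Gamma$. Since $b\circ h=b$, this integral is the corresponding derivative of $\Phi_{\nu_\Gamma}$ at $Z$. By \eqref{Zbox},
\begin{equation}\label{sZ}
|\Lambda^{-1}\nabla_ZF-A_0Z|\le a_0\rho_0/4 .
\end{equation}

\medskip
\noindent\emph{Step 7: the variable $z$.} In terms of $v=u(\mathbf x,t)/t$,
\[
\mathcal L=\frac12\int(|\nabla v|^2+Vv^2)+t^{q-2}\Big(m_0-\int\frac{|v|^{p(x)}}{p(x)}\Big).
\]
The derivative $\partial_tv$ satisfies the constraints in \eqref{proj}, so it does not contribute to $\partial_t\mathcal L$. By \eqref{est},
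\begin{equation}\label{sz}
\frac{\partial_t\mathcal L}{(q-2)t^{q-3}}=m_0-\int\frac{|v|^{p(x)}}{p(x)}=m_0\big(1-e^{-z}+O(e^{-\eta\ell})+o(1)\big).
\end{equation}
Hence $z\,\partial_z\mathcal L>0$ for $|z|\ge1/2$.

\medskip
\noindent\emph{Step 8: conclusion.} Fix $\ell$ so large that Steps 2--7 hold for all large $n$. Let $\Theta\in C^1(-1,1)$ be even and convex, vanish on $[-1/2,1/2]$, and tend to $+\infty$ at $\pm1$. Add to $\mathcal L$ the function
\[
\Theta(z)+\sum_\pm\pm\Big(\Theta(|Z^\pm|/\rho_0)+\Theta(\ell^3|Y^\pm|)+\Theta(\ell^4|y^\pm|)\Big)+\sum_{e,\iota}\varsigma_{e,\iota}\sum_i\Theta(\ell^8\xi^\iota_{e,i}).
\]
Grouping the variables according to the sign of their term, we can apply Lemma \ref{waz} with $M=H$. So the sum has a critical point.

Suppose that some argument of $\Theta$ had modulus at least $1/2$ at this point. By \eqref{sxi}--\eqref{sz} and \eqref{sign}, there would be a variation along which $\mathcal L$ has a nonzero derivative, while the derivative of the added function is zero or has the same sign. This is impossible. Thus the added function vanishes nearby, and we have a critical point of $\mathcal L$.

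There $\nabla_{\mathbf x}F=0$, so all $\mu_i$ vanish by \eqref{dF}, and
\[
-\Delta v+Vv=t^{q-2}|v|^{p(x)-2}v .
\]
By \eqref{sz}, $v\in\M$. Therefore $v$ solves \eqref{nonloc} with $\lambda=t^{q-2}\int|v|^{p(x)}\asymp k^{1-2/q}$. It changes sign by \eqref{est}, since both signs occur on the outer octagons. As $n\to\infty$ we have $k\asymp R_n/\ell\to\infty$, and so $\lambda\to+\infty$. \qed

\subsection{Proof of Theorem \ref{main}}
Take $p\equiv q$. Then \eqref{slow} reduces to $\omega_V\to0$, which is clear under (R2) and was shown in the proof of Lemma \ref{blow} under (R1). So case (a) of Theorem \ref{var} applies. The functions $u=tv$ constructed there solve \eqref{loc} and change sign. Their energies are $(\frac12-\frac1q)\int|u|^q\asymp k\to\infty$. \qed

\subsection{Proof of Corollary \ref{cor}}
The exponent satisfies (R2), with $\omega_p(r)\asymp r^{-m}$, while $\omega_V(r)=O(r^{-m})$. Hence \eqref{slow} and condition (b) of Theorem \ref{var} hold. \qed

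\begin{thebibliography}{99}

\bibitem{AMPW} W. Ao, M. Musso, F. Pacard, J. Wei, Solutions without any symmetry for semilinear elliptic problems, J. Funct. Anal. 270 (2016), 884--956.

\bibitem{AMW} W. Ao, M. Musso, J. Wei, Nondegeneracy of nonradial sign-changing solutions to the nonlinear Schr\"odinger equations, arXiv:1505.07488.

\bibitem{AW} W. Ao, J. Wei, Infinitely many positive solutions for nonlinear equations with non-symmetric potentials, Calc. Var. Partial Differential Equations 51 (2014), 761--798.

\bibitem{BLi} A. Bahri, Y. Y. Li, On a min-max procedure for the existence of a positive solution for certain scalar field equations in $\R^N$, Rev. Mat. Iberoamericana 6 (1990), 1--15.

\bibitem{BL} A. Bahri, P.-L. Lions, On the existence of a positive solution of semilinear elliptic equations in unbounded domains, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 365--413.

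\bibitem{BeL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations I, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{CDS} G. Cerami, G. Devillanova, S. Solimini, Infinitely many bound states for some nonlinear scalar field equations, Calc. Var. Partial Differential Equations 23 (2005), 139--168.

\bibitem{CPS} G. Cerami, D. Passaseo, S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, Comm. Pure Appl. Math. 66 (2013), 372--413.

\bibitem{CW} M. Clapp, T. Weth, Multiple solutions of nonlinear scalar field equations, Comm. Partial Differential Equations 29 (2004), 1533--1554.

\bibitem{Co} C. Conley, Isolated invariant sets and the Morse index, Amer. Math. Soc., 1978.

\bibitem{CoW} R. Connelly, W. Whiteley, Second-order rigidity and prestress stability for tensegrity frameworks, SIAM J. Discrete Math. 9 (1996), 453--491.

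\bibitem{dPWY} M. del Pino, J. Wei, W. Yao, Intermediate reduction method and infinitely many positive solutions of nonlinear Schr\"odinger equations with non-symmetric potentials, Calc. Var. Partial Differential Equations 53 (2015), 473--523.

\bibitem{EL} M. J. Esteban, P.-L. Lions, Existence and non-existence results for semilinear elliptic problems in unbounded domains, Proc. Roy. Soc. Edinburgh Sect. A 93 (1982), 1--14.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, Discriminants, resultants, and multidimensional determinants, Birkh\"auser, 1994.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, Adv. in Math. Suppl. Stud. 7A (1981), 369--402.

\bibitem{HLWW} R. He, X. Liu, Q. Wang, Y. Wu, Infinitely many nonradial positive solutions for two-coupled nonlinear Schr\"odinger equations in $\R^N$ without symmetry, arXiv:2611.07359.

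\bibitem{IPS} A. Iannizzotto, K. Perera, M. Squassina, Ground states for scalar field equations with anisotropic nonlocal nonlinearities, arXiv:1401.4487.

\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, I and II, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

\bibitem{Ma} A. Malchiodi, Some new entire solutions of semilinear elliptic equations on $\R^n$, Adv. Math. 221 (2009), 1843--1909.

\bibitem{MP1} R. Molle, D. Passaseo, Multiplicity of solutions of nonlinear scalar field equations, Rend. Lincei Mat. Appl. 26 (2015), 75--82.

\bibitem{MP2} R. Molle, D. Passaseo, Infinitely many positive solutions of nonlinear Schr\"odinger equations, Calc. Var. Partial Differential Equations 60 (2021).

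\bibitem{MPW} M. Musso, F. Pacard, J. Wei, Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation, J. Eur. Math. Soc. 14 (2012), 1923--1953.

\bibitem{P} K. Perera, A multiplicity result for the scalar field equation, arXiv:1311.3587.

\bibitem{WY} J. Wei, S. Yan, Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$, Calc. Var. Partial Differential Equations 37 (2010), 423--439.

\bibitem{W} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985), 472--491.

\end{thebibliography}

\end{document}
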